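\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\id}{\operatorname{id}}

\title[Standardness is decidable for finite lattices]{Standardness and the finite basis problem for quasi-identities are decidable for finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasivariety is standard if each Boolean topological algebra in it is an inverse limit of finite members of the quasivariety. We give an algorithm which decides whether a finite lattice generates a standard quasivariety, and an algorithm which decides whether a finite lattice has a finite basis of quasi-identities. This solves a problem of Clark, Davey, Jackson and Pitkethly and gives an effective answer to a question of Gorbunov and Smirnov from 1979.

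We also show that, for finite lattices, standardness implies the existence of a finite basis, and we refute Tumanov's conjecture on finite modular lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is proved}

Let $L$ be a finite lattice and let $\Q={\sf ISP}(L)$ be the quasivariety it generates. The class $\Q_{Bt}$ consists of the Boolean topological lattices whose underlying lattices are in $\Q$. The \emph{Boolean core} $\Q_{Bc}$ consists of those which embed into a power of $L$ as closed sublattices or, equivalently, are inverse limits of finite members of $\Q$. The quasivariety $\Q$ is \emph{standard} if $\Q_{Bt}=\Q_{Bc}$.

Nurakunov and Stronkowski \cite{NS} proved that standardness of the \emph{variety} generated by a finite algebra is undecidable. They point out that the following problem was unsolved even for lattices.

\begin{problem}[{\cite[Problem 9.1]{CDFJ04}; for lattices \cite[Problem 2]{CDJP08}}]
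Can one decide whether the universal Horn class generated by a given finite algebra is standard?
\end{problem}

For a lattice $L$ this class is $\Q$, and the answer is positive.

\begin{theorem}\label{thm:standard}
There is an algorithm which decides whether a given finite lattice generates a standard quasivariety.
\end{theorem}

The same method applies to an older question.

\begin{problem}[\cite{GS81}]
Which finite lattices have a finite basis of quasi-identities?
\end{problem}

\begin{theorem}\label{thm:basis}
There is an algorithm which decides whether a given finite lattice has a finite basis of quasi-identities.
\end{theorem}

Both algorithms come from a structural criterion, Theorem \ref{thm:criterion}. It also settles the lattice case of \cite[Problem 3]{CDJP08}, which asks whether standardness forces finite axiomatizability.

\begin{theorem}\label{thm:implies}
A finite lattice which generates a standard quasivariety has a finite basis of quasi-identities.
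\end{theorem}

One might hope for a simpler criterion. Tumanov \cite{Tum84} conjectured that a finite modular lattice has a finite basis of quasi-identities only if the quasivariety it generates is a variety. This is false.

\begin{theorem}\label{thm:modular}
There is a finite modular lattice whose quasivariety is standard and finitely based, but is not a variety.
\end{theorem}

We make no claim that the algorithms are efficient, and we do not decide whether the converse of Theorem \ref{thm:implies} holds.

\subsection{How it is proved}

A profinite lattice in the variety of $L$ is the solution set of a system of inequalities $f(v)\le w$. The variables are its finite subdirectly irreducible quotients, and the maps $f$ preserve joins. The lattice is in $\Q_{Bc}$ when every variable is \emph{covered}, which means that it factors through a continuous homomorphism into $L$. Passing to a finitely generated sublattice amounts to colouring the variables with finitely many colours and merging those of equal colour. So a witness to non-standardness is a system in which some variable is not covered, although all variables become covered after any finite colouring.

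We show that such witnesses are described by \emph{schemes}, which are trees labelled by finitely many templates. One colouring, by types, turns a witness into a scheme. For the converse we replace each template by a digraph which is hard to colour, but in which a bounded number of directed paths never contains a cycle. The second property ensures that no variable gets covered by accident. This is where we need lattices: in our systems information travels only along directed paths.

To refute the existence of a finite basis we need finite witnesses. They exist exactly when some scheme has no infinite strictly monotone thread. We obtain them from a finite model theorem for guarded logic \cite{BGO14}, and we decide the condition on threads by Rabin's theorem.

\subsection{Why it is proved; some history}

Standardness comes from duality theory \cite{CDHPT03}. It says that a class of topological algebras can be recognized without reference to the topology. If ${\sf ISP}(L)$ is a variety, then it is standard, by \cite{CDFJ04} together with \cite{Wan90,DJMM08}. A finite lattice generating a non-standard quasivariety appears in \cite[Example 4.3]{CDJP08}. The decision results in \cite{Jac08,NS}, which concern varieties, are negative.

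McKenzie \cite{McK70} proved that every finite lattice has a finite basis of identities. Belkin \cite{Bel78} found a finite modular lattice with no finite basis of quasi-identities, and this prompted the question of Gorbunov and Smirnov. Tumanov \cite{Tum84} gave a sufficient condition for the absence of a finite basis and made his conjecture. Dziobiak \cite{Dzi89} found a finite lattice generating a finitely based quasivariety which is not a variety. The modular case remained open; see \cite{BL23} for examples in agreement with the conjecture.

Several of our tools are borrowed. The description of subdirect products by join-preserving maps goes back to Wille \cite{Wil76}. Playing tree-like patterns against sparse digraphs is familiar from constraint satisfaction \cite{FV98}. Lemma \ref{lem:sparse} uses the amalgamation method of Ne\v set\v ril and R\"odl \cite{NR79}, and similar digraphs occur in \cite{GIP24}. The example for Theorem \ref{thm:modular} is modelled on Herrmann's glued sums \cite{Her73}.

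\section{Toolbox}

\subsection{Coordinates and bare relations}

Fix a finite lattice $L$ with $m\ge2$ elements. Let $\V$ and $\Q$ be the variety and the quasivariety generated by $L$. The variety $\V$ is locally finite and finitely based \cite{McK70}. Every Boolean topological lattice in $\V$ is profinite; see \cite[Theorem 2.7 and Corollary 3.5]{NS}. By J\'onsson's lemma \cite{Jon67}, the subdirectly irreducible members of $\V$ lie in ${\sf HS}(L)$. We choose one of each isomorphism type and call these lattices \emph{sorts}.

A homomorphism $g$ \emph{factors through} $f$ if $\ker f\subseteq\ker g$. It is \emph{covered} if it factors through a homomorphism into a member of $\Q$. If $g$ is covered, then so is every composite $g\circ\varphi$.

Congruence lattices of lattices are distributive, so meet-irreducible congruences are meet-prime. This gives the following.

\begin{fact}\label{fact:prime}
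Suppose that a homomorphism $g$ on a finite lattice factors through a tuple $(f_1,\dots,f_r)$ of homomorphisms. If the image of $g$ is subdirectly irreducible, then $g$ factors through a single $f_i$. If the image has at most $m$ elements, then $g$ factors through at most $m$ of the $f_i$.
\end{fact}

A \emph{coordinate} of a profinite lattice $B\in\V$ is a continuous homomorphism $y$ onto a sort $S_y$. Coordinates separate the points of $B$.

A sublattice of a finite product $S\times S_1\times\dots\times S_p$ of sorts is \emph{bare} if its first projection is onto $S$ and is not covered. A sublattice of the product which contains a bare one is itself bare. For a sublattice $B$ of a product, $B|_{\bar w}$ denotes its projection onto the tuple of places $\bar w$.

\begin{lemma}\label{lem:bare}
\begin{enumerate}
\item Let $B$ be a closed sublattice of a product of sorts whose projection $\pi_x$ is onto. Then $\pi_x$ factors through no continuous homomorphism $B\to L$ if and only if $B|_{x,w_1,\dots,w_m}$ is bare for all $w_1,\dots,w_m$.
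\item A profinite $B\in\V$ is in $\Q_{Bc}$ if and only if each of its coordinates factors through a continuous homomorphism $B\to L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness, a continuous $h\colon B\to L$ factors through finitely many projections, hence through $m$ of them. If $\pi_x$ factors through $h$, the corresponding $B|_{x,\bar w}$ is not bare. Conversely, if the first projection of $B|_{x,\bar w}$ is covered, then it factors through finitely many homomorphisms into $L$, hence through one.

(2) If the condition holds, continuous homomorphisms into $L$ separate points. If $B\in\Q_{Bc}$, each coordinate factors through finitely many continuous homomorphisms into $L$, hence through one.
\end{proof}

\subsection{Systems}

A \emph{bond} is a map between sorts which preserves joins and $0$. A \emph{system} $\X$ is a directed multigraph in which each node $v$ has a sort $S_v$ and each arrow $v\to w$ is labelled by a bond $f\colon S_v\to S_w$. A \emph{solution} is an element $g\in\prod_v S_v$ with $f(g(v))\le g(w)$ for all arrows. The solutions form a closed sublattice $\Sol(\X)$ of the product. A node $x$ is \emph{bare} if $\Sol(\X)|_{x,w_1,\dots,w_m}$ is bare for all nodes $w_1,\dots,w_m$. Homomorphisms of systems preserve sorts and labels.

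Walks are directed and may be empty. The \emph{label} of a walk is the composite of its bonds. A \emph{literal} is a pair $(v,s)$ with $s\in S_v$. We say that $(v,s)$ \emph{leads to} $(w,t)$ if some walk from $v$ to $w$ has a label $f$ with $t\le f(s)$. This is a quasi-order on literals.

\begin{lemma}\label{lem:paths}
Let $W$ be a set of nodes. A family $(s_w)_{w\in W}$ extends to a solution if and only if $t\le s_{w'}$ whenever $w,w'\in W$ and $(w,s_w)$ leads to $(w',t)$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $g(v)$ be the join of all $t$ such that some $(w,s_w)$ leads to $(v,t)$. Since bonds preserve joins, $g$ is a solution, and the condition gives $g(w)=s_w$ on $W$.
\end{proof}

Let $y,z$ be coordinates of a profinite $B\in\V$. By compactness, each $s\in S_y$ has a least preimage $\beta_y(s)$, and $\beta_y(s)\le b$ if and only if $s\le y(b)$. So $f_{yz}=z\circ\beta_y$ is a bond. For all coordinates $y,z,w$ we have
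\begin{equation}\label{eq:bonds}
\begin{gathered}
f_{yy}=\id,\qquad f_{zw}\circ f_{yz}\le f_{yw},\\
t\le f_{yz}(s)\iff\beta_z(t)\le\beta_y(s).
\end{gathered}
\end{equation}
Let $\X(B)$ have the coordinates as nodes and all the $f_{yz}$ as arrows. Then $B\cong\Sol(\X(B))$. Indeed, each element of $B$ gives a solution. Conversely, a solution $g$ agrees with $\bigvee_{y\in W}\beta_y(g(y))$ on any finite set $W$ of coordinates, so by compactness it comes from $B$.

\subsection{Three quoted theorems}

\begin{theorem}[Erd\H os and Hajnal \cite{EH66}]\label{thm:EH}
For all $p\ge2$ and $n,k\ge1$ there is a finite $p$-uniform hypergraph with no cycle of length at most $k$, in which every colouring of the vertices with $n$ colours has a monochromatic edge.
\end{theorem}

In a \emph{guarded} sentence every quantification has the form $\exists\bar x\,(\alpha\wedge\psi)$ or $\forall\bar x\,(\alpha\to\psi)$, where $\alpha$ is an atom containing all free variables of $\psi$. A \emph{conjunctive query} is an existentially quantified conjunction of atoms.

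\begin{theorem}[B\'ar\'any, Gottlob and Otto \cite{BGO14}]\label{thm:BGO}
Let $\varphi$ be a guarded sentence and $q$ a finite disjunction of conjunctive queries, in a finite relational signature. If $\varphi\wedge\neg q$ has a model, then it has a finite model.
\end{theorem}

A labelled tree is \emph{regular} if it has only finitely many subtrees up to isomorphism.

\begin{theorem}[Rabin \cite{Rab69,Rab72}]\label{thm:Rabin}
It is decidable whether a monadic second-order sentence is true in some rooted tree with a given bound on branching and labels from a given finite set. If it is, then it is true in a regular such tree.
\end{theorem}

\section{Schemes}\label{sec:schemes}

\subsection{Types, templates and unfoldings}

Let $D$ be a sort $S$ or a product $S\times T$ of two sorts. A \emph{relation on} $D$ is a sublattice of $D\times\prod_{i\in I}S_i$, where $I\subseteq\{1,\dots,m\}$ and the $S_i$ are sorts. The elements of $I$ are its \emph{free places}. For relations $R,R'$ on $D$ with disjoint sets of free places, put
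\[
R*R'=\{(d,\bar r,\bar r')\mid (d,\bar r)\in R\text{ and }(d,\bar r')\in R'\}.
\]
A \emph{type on} $D$ is a set of relations on $D$ which contains $D$ and is closed under $*$. A type on a single sort $S$ must also contain the diagonal $\{(s,s)\mid s\in S\}$, for each choice of its one free place.

Let $M$ be the total number of types on products of two sorts, and let $N=m^M$. Both numbers are computable from $L$.

A \emph{template} is a system $Z$ with a node $0$, called the \emph{centre}, and at most $M$ \emph{outer} nodes, in which parallel arrows have distinct labels. It comes with a type $\tau$ on $S_0$ and, for each outer node $a$, a type $\tau_a$ on $S_a$ and a type $\rho_a$ on $S_0\times S_a$. We require the following.
\begin{enumerate}
\item[(T1)] $\Sol(Z)\in\Q$.
\item[(T2)] The arrows at the centre are one arrow $d_a\colon0\to a$ and one arrow $e_a\colon a\to0$ for each outer $a$. They satisfy $d_ae_a\le\id$ and $e_ad_a\le\id$. Each arrow $f\colon a\to b$ between outer nodes satisfies $fd_a\le d_b$ and $e_bf\le e_a$.
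\item[(T3)] The type $\rho_a$ contains $\{(s,t)\mid d_a(s)\le t,\ e_a(t)\le s\}$, and it contains $S_0\times R$ for each $R\in\tau_a$. If $R\in\rho_a$, then the projection of $R$ omitting the place $S_a$ belongs to $\tau$.
\item[(T4)] For each arrow $f\colon a\to b$ between outer nodes, and all $R\in\rho_b$ and $R'\in\rho_a$,
\begin{align*}
\{(s,t,\bar r)\mid\exists t'\ (f(t)\le t'\text{ and }(s,t',\bar r)\in R)\}&\in\rho_a,\\
\{(s,t',\bar r)\mid\exists t\ (f(t)\le t'\text{ and }(s,t,\bar r)\in R')\}&\in\rho_b.
\end{align*}
\end{enumerate}
Up to isomorphism there are finitely many templates, and they can be listed effectively.

A \emph{scheme} is a rooted tree, possibly infinite, with a template $Z_v$ at each vertex $v$, such that:
\begin{itemize}
\item $v$ has one child $va$ for each outer node $a$ of $Z_v$;
\item the type $\tau$ of $Z_{va}$ is the type $\tau_a$ of $Z_v$;
\item every relation in the type $\tau$ at the root is bare.
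\end{itemize}

Consider a finite or infinite sequence $(v_0,s_0),(v_1,s_1),\dots$ in which $v_{i+1}=v_ia_i$ and $s_i$ belongs to the central sort of $Z_{v_i}$. Its $i$th step is \emph{falling} if $s_{i+1}\le d_{a_i}(s_i)$, and \emph{rising} if $s_i\le e_{a_i}(s_{i+1})$. The sequence is a \emph{thread} if all its steps are falling or all are rising. A step of a thread is \emph{strict} if it is not both falling and rising. The scheme is \emph{well founded} if no thread has infinitely many strict steps.

Schemes describe systems as follows. Let $G$ be a system without directed cycles, possibly empty, and let $\pi$ be a homomorphism from $G$ to the outer part of a template $Z$. Add to $G$ a node $c$ of sort $S_0$, and arrows $d_{\pi(u)}\colon c\to u$ and $e_{\pi(u)}\colon u\to c$ for all $u\in G$. The result is a \emph{star} of $Z$, with \emph{centre} $c$ and \emph{rim} $G$.

An \emph{unfolding} of a scheme at $v$ starts with a star of $Z_v$. Each rim node $u$ is then made the centre of a new star of $Z_{v\pi(u)}$, and so on. The nodes of an unfolding form a tree, in which the parent of a rim node is the centre of its star. A \emph{forest unfolding} is a finite unfolding in which every rim, viewed as an undirected multigraph, is a forest.

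\begin{lemma}\label{lem:tight}
In an unfolding, every closed walk has label at most $\id$. Hence each instance of ``leads to'' is witnessed by a path without repeated nodes. If $u$ is a child of $c$ and $\pi(u)=a$, then $(c,s)$ leads to $(u,t)$ exactly when $t\le d_a(s)$, and $(u,t)$ leads to $(c,s)$ exactly when $s\le e_a(t)$.
\end{lemma}

\begin{proof}
By (T2), a path inside a star from the centre to $u$ has label at most $d_{\pi(u)}$, and a path from $u$ to the centre has label at most $e_{\pi(u)}$. A simple directed cycle lies in one star and passes through its centre. So its label, read from any of its nodes, is at most some $d_ae_a$ or $e_ad_a$, and thus at most $\id$. Therefore deleting a simple cycle from a walk does not decrease the label. All the claims follow.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $\U$ be a forest unfolding at $v$ with root $c$, and let $\bar w=(w_i)_{i\in I}$, $I\subseteq\{1,\dots,m\}$, be nodes of $\U$. Then $\Sol(\U)|_{c,\bar w}$ belongs to the type $\tau$ of $Z_v$.
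\end{lemma}

\begin{proof}
We use induction on the depth of $\U$. Let $G$ be the rim at $c$, and choose a top node in each component of the forest $G$. For $u\in G$, let $\U_u$ be the subsystem formed by $c$, by $u$ and the nodes below it in this rooted forest, and by the unfoldings attached to those nodes. We claim that
\[
\Sol(\U_u)|_{c,u,\bar z}\in\rho_{\pi(u)}
\]
for every family $\bar z$ of nodes of $\U_u$ other than $c$, indexed by a subset of $\{1,\dots,m\}$.

We prove the claim from the bottom of $G$ upwards. The system $\U_u$ is the union of the following parts, which meet only in $c$ and $u$:
\begin{enumerate}
\item the two arrows between $c$ and $u$;
\item the node $c$ together with the unfolding attached at $u$;
\item for each $u'$ directly below $u$, the system $\U_{u'}$ together with the arrow joining $u$ and $u'$.
\end{enumerate}
Distribute the $z_i$ among the parts, giving $u$ itself to part (2). The required relation is the $*$-product of the corresponding projections of the parts. These lie in $\rho_{\pi(u)}$. For (1) this is (T3). For (2) it follows from the induction on depth and (T3). For (3) it follows from the claim for $u'$ and (T4).

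Finally, $\Sol(\U)|_{c,\bar w}$ is a $*$-product of $S_0$, of diagonals for those $w_i$ which equal $c$, and of one relation for each component of $G$. The last relations lie in $\tau$ by the claim and (T3).
\end{proof}

\subsection{From lattices to schemes}

\begin{proposition}\label{prop:extract}
Let $B\in\V$ be a profinite lattice outside $\Q_{Bc}$. Suppose that all its sublattices with at most $N$ elements are in $\Q$. Then a scheme exists. If $B$ is finite, then a well-founded scheme exists.
\end{proposition}

\begin{proof}
Let $\bar y$ be a coordinate or a pair of coordinates of $B$. Call a relation $R$ \emph{valid at} $\bar y$ if it contains the image $(\bar y,\bar w)(B)$ for some coordinates $\bar w$ of the appropriate sorts. The relations valid at $\bar y$ form a type $\tp(\bar y)$. The type $\tp(y,t)$ determines $\tp(t)$. It also determines $(y,t)(B)$, and hence the bonds $f_{yt}$ and $f_{ty}$.

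For each coordinate $y$ we define a template $Z_y$. Its centre has sort $S_y$, and $\tau=\tp(y)$. Its outer nodes are the types $a=\tp(y,t)$, where $t$ ranges over all coordinates. For such $a$ we put
\[
S_a=S_t,\qquad d_a=f_{yt},\qquad e_a=f_{ty},\qquad\tau_a=\tp(t),\qquad\rho_a=a.
\]
For all coordinates $t,t'$ there is an arrow labelled $f_{tt'}$ from $\tp(y,t)$ to $\tp(y,t')$.

Condition (T2) follows from \eqref{eq:bonds}, and (T3) is immediate. For (T4), write $f=f_{tt'}$ with $a=\tp(y,t)$ and $b=\tp(y,t')$. We have $f\circ t\le t'$ on $B$. So coordinates witnessing that $R$ is valid at $(y,t')$ also witness that the first relation in (T4) is valid at $(y,t)$. The second relation is treated in the same way.

For (T1), let $g\in\Sol(Z_y)$. Then $t\mapsto g(\tp(y,t))$ is a solution of $\X(B)$, that is, an element of $B$. This defines a homomorphism $\Sol(Z_y)\to B$. It is injective, because both arrows between $0$ and $\tp(y,y)$ are identities, so that $g(0)=g(\tp(y,y))$. The same equality gives $|\Sol(Z_y)|\le m^M=N$. Hence $\Sol(Z_y)\in\Q$.

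By Lemma \ref{lem:bare}, there is a coordinate $x$ such that every relation valid at $x$ is bare. Build a tree by assigning $x$ to the root. When $y$ is assigned to $v$, put $Z_v=Z_y$ and assign to $va$ any $t$ with $\tp(y,t)=a$. This is a scheme.

Let $(v_i,s_i)$ be a thread, and let $y_i$ be the coordinate assigned to $v_i$. By \eqref{eq:bonds}, the elements $\beta_{y_i}(s_i)$ form a monotone sequence in $B$, which changes at each strict step. So the scheme is well founded if $B$ is finite.
\end{proof}

\section{Realizing schemes}

\subsection{Sparse stars}

Put $k=2m^2(m+1)^2$. A system is \emph{sparse} if the arrows of any $k$ directed paths in it form a forest, when directions are ignored.

\begin{lemma}\label{lem:sparse}
Let $\Gamma$ be a finite system without directed cycles, and let $n\ge1$. There are a finite sparse system $G$ and a homomorphism $G\to\Gamma$ with the following property. For every $n$-colouring of the nodes of $G$ there is a colouring $\chi$ of $\Gamma$ such that each node $p$ has a preimage of colour $\chi(p)$, and each arrow $p\to p'$ has a preimage whose ends have colours $\chi(p)$ and $\chi(p')$.
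\end{lemma}

\begin{proof}
Let $G_0$ be the disjoint union of one copy of each arrow of $\Gamma$ and two isolated copies of each node. List the nodes of $\Gamma$ as $p_1,\dots,p_q$. Given $G_{i-1}\to\Gamma$, let $F$ be the fibre over $p_i$. Take an $|F|$-uniform hypergraph as in Theorem \ref{thm:EH}. For each edge take a copy of $G_{i-1}$ and identify its fibre $F$ with that edge, keeping the copies otherwise disjoint. This gives $G_i\to\Gamma$. Put $G=G_q$.

We check by induction that $G_i$ is sparse. Since $\Gamma$ has no directed cycles, a directed path in $G_i$ meets the fibre over $p_i$ at most once. In particular, its arrows in any one copy form a directed path. Suppose that an undirected cycle is contained in the union of $k$ directed paths. Since $G_{i-1}$ is sparse, the cycle does not lie in one copy. The nodes at which it changes copies then trace a closed walk without backtracking in the hypergraph, so there are more than $k$ of them. But each of the $k$ paths contains at most one such node, a contradiction.

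Now colour $G_q$. A monochromatic edge gives a copy of $G_{q-1}$ whose fibre over $p_q$ is monochromatic. Continuing inside this copy, we reach a copy of $G_0$ in which every fibre is monochromatic. Its colours define $\chi$.
\end{proof}

\begin{lemma}\label{lem:star}
For each template $Z$ and each $r\ge1$ there is a finite star $Z^{(r)}$ of $Z$ with a sparse rim such that, on every $r$-generated sublattice of $\Sol(Z^{(r)})$, the projection to the centre is covered.
\end{lemma}

\begin{proof}
Let $n$ be $m^r$ times the number of sorts. Let $\Gamma$ have the nodes $(a,i)$, where $a$ is an outer node of $Z$ and $0\le i\le n^M$. For each arrow $f\colon a\to b$ between outer nodes and all $i<j$, it has an arrow $f\colon(a,i)\to(b,j)$. Take as the rim the system $G$ from Lemma \ref{lem:sparse}.

Let $C$ be an $r$-generated sublattice of $\Sol(Z^{(r)})$. Colour each $u\in G$ by the restriction to $C$ of the projection to $u$. This uses at most $n$ colours. Let $\chi$ be the resulting colouring of $\Gamma$. There are $i<j$ with $\chi(a,i)=\chi(a,j)$ for all $a$. Choose a node $u_a$ over $(a,i)$ of colour $\chi(a,i)$. Then each arrow $a\to b$ between outer nodes has a preimage in $G$ whose ends have the colours of $u_a$ and $u_b$. Hence, with $c$ the centre,
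\[
g\mapsto\big(g(c),(g(u_a))_a\big)
\]
is a homomorphism from $C$ into $\Sol(Z)\in\Q$. The projection to $c$ factors through it.
\end{proof}

We shall use the following consequence.
\begin{itemize}
\item[($*$)] If every node of a system $\X$ is the image of the centre under a homomorphism from some $Z^{(r)}$, then every $r$-generated sublattice of $\Sol(\X)$ is in $\Q$.
\end{itemize}
Indeed, on such a sublattice all projections are covered, and they separate points.

Given a scheme, let $\T_r$ be the unfolding at the root in which the star of each template $Z$ is $Z^{(r)}$. Let $\T_\infty$ be the unfolding in which the rim for $Z$ is the disjoint union of the rims of all $Z^{(r)}$. In all these unfoldings the rims are sparse.

\begin{lemma}\label{lem:root}
If $\T$ is $\T_r$ or $\T_\infty$, then the root $x$ of $\T$ is bare.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_m$ be nodes. For each pair of literals at $x,w_1,\dots,w_m$ of which the first leads to the second, choose a witnessing path without repeated nodes, using Lemma \ref{lem:tight}. We have chosen at most $m^2(m+1)^2$ paths. Each of them meets a given rim in at most two directed paths, since it can leave the rim and come back only through the centre. So the chosen arrows form a forest in each rim.

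Let $\U$ consist of $x,\bar w$, the nodes of the chosen paths and all their ancestors. As arrows take the chosen ones and all arrows between a node and its parent. Then $\U$ is a forest unfolding. By Lemma \ref{lem:paths}, $\Sol(\T)|_{x,\bar w}=\Sol(\U)|_{x,\bar w}$. By Lemma \ref{lem:forest} this relation lies in the type at the root, so it is bare.
\end{proof}

\begin{proposition}\label{prop:nonstandard}
If a scheme exists, then $\Q$ is not standard.
\end{proposition}

\begin{proof}
Consider the Boolean topological lattice $\Sol(\T_\infty)$. By ($*$), all its finitely generated sublattices are in $\Q$, so it belongs to $\Q_{Bt}$. By Lemmas \ref{lem:root} and \ref{lem:bare}, it does not belong to $\Q_{Bc}$.
\end{proof}

\subsection{Finite realizations}

A \emph{point} of $\T_r$ is a class of literals which lead to one another. Points are partially ordered: $p\ge p'$ if the literals of $p$ lead to those of $p'$.

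\begin{lemma}\label{lem:height}
If the scheme is regular and well founded, then the lengths of chains of points in $\T_r$ are bounded.
\end{lemma}

\begin{proof}
First, the number of strict steps in threads is bounded. Otherwise some thread has a strict step between positions $i<j$ such that $s_i=s_j$ and the subtrees at $v_i$ and $v_j$ are isomorphic. Repeating this segment contradicts well-foundedness.

Let $\Lambda$ be a very long finite chain of pairwise inequivalent literals. Each node of $\T_r$ carries at most $m$ literals and has at most $\Delta$ children, for some fixed $\Delta$. Go down from the root, always to a child whose subtree holds the most members of $\Lambda$. If the current subtree holds $\ell$ members, the next holds at least $(\ell-m)/\Delta$. So this number drops many times. We obtain nodes $c_1,\dots,c_{q+1}$, going down one branch, and $\lambda_i\in\Lambda$ lying in the subtree of $c_i$ but not in that of $c_{i+1}$. Here $q$ is as large as we wish. Passing to a subsequence, we may assume that $\lambda_1,\dots,\lambda_q$ is strictly monotone.

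Every walk between the nodes of $\lambda_i$ and $\lambda_{i+1}$ passes through $c_{i+1}$. Hence some literal $\mu_{i+1}$ at $c_{i+1}$ lies between $\lambda_i$ and $\lambda_{i+1}$. The sequence $\mu_2,\dots,\mu_q$ is monotone, and $\mu_i$ is not equivalent to $\mu_{i+2}$. In the same way it can be refined to a monotone sequence with one literal at each node of the branch from $c_2$ to $c_q$. By Lemma \ref{lem:tight} this gives a thread, whose strict steps are those between inequivalent literals. Their number grows with $q$, so $|\Lambda|$ is bounded.
\end{proof}

\begin{proposition}\label{prop:nonbased}
If a well-founded scheme exists, then $\Q$ has no finite basis of quasi-identities.
\end{proposition}

\begin{proof}
Being a well-founded scheme is a monadic second-order property of a tree labelled by templates. By Theorem \ref{thm:Rabin} we may assume that the scheme is regular. Fix $r$. It suffices to find a finite lattice outside $\Q$ whose $r$-generated sublattices are in $\Q$. Let $H$ bound the lengths of chains of points in $\T_r$, and let $x$ be the root of $\T_r$.

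\emph{A relational structure.} The \emph{chart} of a node $v$ is the tuple $(p_s)_{s\in S_v}$, where $p_s$ is the point of $(v,s)$. Its entries are distinct by Lemma \ref{lem:tight}. For each star in $\T_r$, list the points of its literals without repetition, beginning with the chart of the centre. The \emph{kind} $\gamma$ of the star records the system $Z^{(r)}$, the entry of the list to which each literal belongs, and the order among the entries. There are finitely many kinds.

Let $\mathfrak M$ be the structure on the set of points with these relations:
\begin{itemize}
\item the strict order $>$, and the sets $P_0,\dots,P_H$ of points of each height;
\item for each sort $S$, the set $C_S$ of charts of nodes of sort $S$;
\item for each kind $\gamma$, the set $K_\gamma$ of lists of stars of kind $\gamma$;
\item the set $X$ whose only member is the chart of $x$.
\end{itemize}
Then $\mathfrak M$ satisfies the conjunction $\varphi$ of the following guarded sentences.
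\begin{enumerate}
\item $X$ is non-empty and contained in $C_{S_x}$.
\item $\forall\bar p\,\big(C_S(\bar p)\to\bigvee_\gamma\exists\bar q\,K_\gamma(\bar p,\bar q)\big)$, where $\gamma$ ranges over the kinds with centre of sort $S$.
\item Each tuple in $K_\gamma$ satisfies the atoms with $>$ recorded by $\gamma$, and the atoms $C_S$ for the charts of the nodes of $\gamma$.
\item The $P_i$ are disjoint, and $p>p'$ implies $\bigvee_{i>j}(P_i(p)\wedge P_j(p'))$.
\end{enumerate}

Call a conjunctive query \emph{admissible} if it is formed as follows. Take atoms $X(\bar p_0),C_{S_1}(\bar p_1),\dots,C_{S_m}(\bar p_m)$. For some ordered pairs of their variables, either identify the two variables or join them by a chain of at most $H$ atoms with $>$. There are finitely many admissible queries. Let $q$ be the disjunction of those which are false in $\mathfrak M$. By Theorem \ref{thm:BGO}, $\varphi\wedge\neg q$ has a finite model $\mathfrak M'$.

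\emph{A finite system.} Let the nodes of $\X$ be the pairs $(S,\bar p)$ with $\bar p\in C_S$ in $\mathfrak M'$. For each tuple in $K_\gamma$, copy the arrows of $\gamma$ between the corresponding nodes, which exist by (3). By (2) and ($*$), all $r$-generated sublattices of $\Sol(\X)$ are in $\Q$.

By (1) there is a node $x'=(S_x,\bar p_0)$ with $\bar p_0\in X$. We show that it is bare. Let $w'_1,\dots,w'_m$ be nodes of $\X$. Suppose that the literal $((S,\bar p),s)$ leads to $((S',\bar p'),t)$. By (2) and (3), either $p_s=p'_t$ or a descending $>$-chain joins $p_s$ to $p'_t$. By (4) this chain has length at most $H$. Record one such equality or chain for every instance of ``leads to'' among the literals at $x',\bar w'$. We obtain an admissible query which is true in $\mathfrak M'$, and hence true in $\mathfrak M$.

Therefore $\T_r$ has nodes $\bar w$, of the same sorts as $\bar w'$, such that all these instances of ``leads to'' hold among the literals at $x,\bar w$. By Lemma \ref{lem:paths},
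\[
\Sol(\T_r)|_{x,\bar w}\subseteq\Sol(\X)|_{x',\bar w'}.
\]
The left side is bare by Lemma \ref{lem:root}, so the right side is bare. Thus $x'$ is bare, and $\Sol(\X)\notin\Q$ by Lemma \ref{lem:bare}.
\end{proof}

\section{Decidability}

\begin{theorem}\label{thm:criterion}
Let $L$ be a non-trivial finite lattice and $\Q={\sf ISP}(L)$. Then $\Q$ is standard if and only if there is no scheme. Moreover, the following are equivalent.
\begin{enumerate}
\item $\Q$ has a finite basis of quasi-identities.
\item There is no well-founded scheme.
\item Each finite lattice in $\V\setminus\Q$ has a sublattice outside $\Q$ with at most $N$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
A member of $\Q_{Bt}\setminus\Q_{Bc}$ is profinite, and all its sublattices are in $\Q$. So the first assertion follows from Propositions \ref{prop:extract} and \ref{prop:nonstandard}.

Proposition \ref{prop:nonbased} gives (1)$\Rightarrow$(2), and Proposition \ref{prop:extract} gives (2)$\Rightarrow$(3). Assume (3). Since $\V$ is locally finite, $\Q$ consists of the members of $\V$ which omit finitely many given finite sublattices. As $\V$ is finitely based, $\Q$ is defined by one first-order sentence. By compactness, finitely many of its quasi-identities imply that sentence.
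\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:standard}, \ref{thm:basis} and \ref{thm:implies}]
The trivial lattice has both properties, so let $L$ be non-trivial. List all templates. As long as possible, delete a template having an outer node $a$ such that no remaining template has $\tau_a$ as its type $\tau$. A scheme exists exactly when some template survives whose type $\tau$ consists of bare relations. This decides standardness.

The existence of a well-founded scheme is decidable by Theorem \ref{thm:Rabin}. This decides the existence of a finite basis.

Finally, if $\Q$ is standard, then there is no scheme, so $\Q$ has a finite basis.
\end{proof}

\section{Modular lattices}

We now prove Theorem \ref{thm:modular}. Let $P$ be the lattice of subspaces of a finite non-Desarguesian projective plane. It is simple and modular. It fails the Arguesian identity, which holds in the subspace lattice of every vector space \cite{Jon54}.

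Let $W$ and $W'$ be vector spaces over the two-element field, with bases $\{w_p\mid p\in P,\ p\ne1\}$ and $\{w'_p\mid p\in P,\ p\ne0\}$. For $t\in P$ define subspaces of $W\oplus W'$ by
\[
a(t)=\langle w_p\mid t\not\le p\rangle,\qquad b(t)=W\oplus\langle w'_p\mid 0\ne p\le t\rangle.
\]
Both maps are order embeddings, $a$ preserves joins, $b$ preserves meets, and $a(t)\le W\le b(t)$. Hence the set
\[
D=\{(s,t)\mid t\in P,\ s\text{ is a subspace with }a(t)\le s\le b(t)\}
\]
is a sublattice of the product of the subspace lattice with $P$. In particular, it is modular. Let $S$ be its first projection, the union of the intervals $[a(t),b(t)]$. Then $|S|>|P|$, and $P\notin{\sf HS}(S)$ because $S$ is Arguesian.

\begin{lemma}\label{lem:example}
\begin{enumerate}
\item $S$ is simple.
\item $S$ does not embed into $D$.
\item A sublattice of $D$ which projects onto $S$ also projects onto $P$.
\end{enumerate}
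\end{lemma}

\begin{proof}
(1) Let $t$ be an atom of $P$. The lattice $S$ contains the full intervals of subspaces $[0,W]$, $[a(t),b(t)]$ and $[W,W\oplus W']$. Each is simple, and consecutive ones share a non-trivial interval. By modularity, a non-zero congruence of $S$ collapses a prime interval in any given maximal chain. Taking a chain through $W$, we see that it collapses all three intervals.

(2) Since $S$ is simple and $|S|>|P|$, an embedding would have a constant second component $t$. Then $S$ would embed into its proper subset $[a(t),b(t)]$.

(3) Let $s_t=a(t)\oplus\langle w'_p\mid0\ne p\le t\rangle$. If $(s_t,t')\in D$, then $a(t')\le a(t)$ and $b(t)\le b(t')$, so $t'=t$. Thus $(s_t,t)$ is the only element of $D$ above $s_t\in S$ under the first projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Let $\V$ be the variety generated by $S$ and $P$. By J\'onsson's lemma its sorts lie in ${\sf HS}(S)\cup{\sf HS}(P)$. Hence all sorts other than $S$ are smaller than $S$, and $P$ is the only sort $T$ with $P\in{\sf HS}(T)$.

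Let $L$ be the product of $D$ and all sorts other than $S$. It is a finite modular lattice generating $\V$. Each factor embeds into $L$. The simple lattice $S$ embeds into no factor, so $S\notin\Q={\sf ISP}(L)$. Thus $\Q$ is not a variety.

By Theorem \ref{thm:implies} it remains to show that $\Q$ is standard. Let $B\in\Q_{Bt}$ and let $x$ be a coordinate of $B$. We must factor $x$ through a continuous homomorphism into $L$. This is clear unless $x$ has sort $S$. In that case let $\beta(s)$ and $\alpha(s)$ be the least and the greatest preimage of $s\in S$. These elements generate a finite sublattice $B'\in\Q$, on which $x$ is onto.

By Fact \ref{fact:prime}, $x|_{B'}$ factors through a homomorphism into one factor of $L$. By size this is a homomorphism $(h_1,h_2)\colon B'\to D$. For the same reasons $x|_{B'}$ factors through $h_1$, and $h_1=\sigma\circ x|_{B'}$ for an automorphism $\sigma$ of $S$. By Lemma \ref{lem:example}(3), $h_2$ is onto $P$.

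Finitely many coordinates of $B$ separate the points of $B'$. So $h_2$ factors through $y|_{B'}$ for a single coordinate $y$ of $B$. Then $P\in{\sf HS}(S_y)$. Hence $S_y=P$, and $h_2=\psi\circ y|_{B'}$ for an automorphism $\psi$ of $P$.

Now let $c\in B$ and $s=x(c)$. Since $\beta(s)\le c\le\alpha(s)$, the element $\psi(y(c))$ lies between $h_2(\beta(s))$ and $h_2(\alpha(s))$. Both bounds belong to the convex set $\{t\mid(\sigma(s),t)\in D\}$. Therefore $(\sigma\circ x,\psi\circ y)$ is a continuous homomorphism $B\to D$, and $x$ factors through it. By Lemma \ref{lem:bare}, $B\in\Q_{Bc}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGO14} V. B\'ar\'any, G. Gottlob and M. Otto, Querying the guarded fragment, \emph{Log. Methods Comput. Sci.} 10 (2014), no. 2, paper 3.

\bibitem{BL23} A. O. Basheyeva and S. M. Lutsak, On quasi-identities of finite modular lattices. II, \emph{Bull. Karaganda Univ. Math. Ser.} (2023).

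\bibitem{Bel78} V. P. Belkin, Quasi-identities of finite rings and lattices, \emph{Algebra i Logika} 17 (1978), 247--259.

\bibitem{CDFJ04} D. M. Clark, B. A. Davey, R. S. Freese and M. Jackson, Standard topological algebras: syntactic and principal congruences and profiniteness, \emph{Algebra Universalis} 52 (2004), 343--376.

\bibitem{CDHPT03} D. M. Clark, B. A. Davey, M. Haviar, J. G. Pitkethly and M. R. Talukder, Standard topological quasi-varieties, \emph{Houston J. Math.} 29 (2003), 859--887.

\bibitem{CDJP08} D. M. Clark, B. A. Davey, M. G. Jackson and J. G. Pitkethly, The axiomatizability of topological prevarieties, \emph{Adv. Math.} 218 (2008), 1604--1653.

\bibitem{DJMM08} B. A. Davey, M. Jackson, M. Mar\'oti and R. N. McKenzie, Principal and syntactic congruences in congruence-distributive and congruence-permutable varieties, \emph{J. Aust. Math. Soc.} 85 (2008), 59--74.

\bibitem{Dzi89} W. Dziobiak, Finitely generated congruence distributive quasivarieties of algebras, \emph{Fund. Math.} 133 (1989), 47--57.

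\bibitem{EH66} P. Erd\H os and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{FV98} T. Feder and M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, \emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{GIP24} A. Gir\~ao, F. Illingworth, E. Powierski, M. Savery, A. Scott, Y. Tamitegama and J. Tan, Induced subgraphs of induced subgraphs of large chromatic number, \emph{Combinatorica} 44 (2024), 37--62.

\bibitem{GS81} V. A. Gorbunov and D. M. Smirnov, Finite algebras and the general theory of quasivarieties, in: \emph{Finite Algebra and Multiple-Valued Logic (Szeged, 1979)}, Colloq. Math. Soc. J\'anos Bolyai 28, North-Holland, 1981, 325--332.

\bibitem{Her73} C. Herrmann, $S$-verklebte Summen von Verb\"anden, \emph{Math. Z.} 130 (1973), 255--274.

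\bibitem{Jac08} M. Jackson, Residual bounds for compact totally disconnected algebras, \emph{Houston J. Math.} 34 (2008), 33--67.

\bibitem{Jon54} B. J\'onsson, Modular lattices and Desargues' theorem, \emph{Math. Scand.} 2 (1954), 295--314.

\bibitem{Jon67} B. J\'onsson, Algebras whose congruence lattices are distributive, \emph{Math. Scand.} 21 (1967), 110--121.

\bibitem{McK70} R. McKenzie, Equational bases for lattice theories, \emph{Math. Scand.} 27 (1970), 24--38.

\bibitem{NR79} J. Ne\v set\v ril and V. R\"odl, A short proof of the existence of highly chromatic hypergraphs without short cycles, \emph{J. Combin. Theory Ser. B} 27 (1979), 225--227.

\bibitem{NS} A. M. Nurakunov and M. M. Stronkowski, Profiniteness in finitely generated varieties is undecidable, arXiv:1712.09056.

\bibitem{Rab69} M. O. Rabin, Decidability of second-order theories and automata on infinite trees, \emph{Trans. Amer. Math. Soc.} 141 (1969), 1--35.

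\bibitem{Rab72} M. O. Rabin, \emph{Automata on Infinite Objects and Church's Problem}, CBMS Regional Conference Series in Mathematics 13, Amer. Math. Soc., 1972.

\bibitem{Tum84} V. I. Tumanov, Finite lattices having no independent basis of quasi-identities, \emph{Math. Notes} 36 (1984), 811--815.

\bibitem{Wan90} J. Wang, A proof of the Baker conjecture, \emph{Acta Math. Sinica} 33 (1990), 626--633.

\bibitem{Wil76} R. Wille, Subdirekte Produkte vollst\"andiger Verb\"ande, \emph{J. Reine Angew. Math.} 283/284 (1976), 53--70.

\end{thebibliography}

\end{document}
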